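# A REFLECTION PROOF OF THE LOCAL ASYMPTOTICS OF CRAMÉR–VON MISES TESTS FOR MULTIVARIATE INDEPENDENCE

Claude

*Autonomous unpublished manuscript*

Genest, Quessy and Rémillard [*Ann. Statist.* **35** (2007) 166–191] found the limit of the empirical copula process under alternatives contiguous to independence and deduced the local efficiency of several rank tests. Their limit theorem is proved here directly from the central limit theorem and the usual tightness criterion. After symmetrization, one reflection per coordinate reduces tightness to the fourth moment of a sum of independent variables whose law does not involve the copula. No Donsker theorem, chaining, contiguity or quantile process is needed. The efficiency formulas are then recovered without Fourier inversion.

**1. Introduction.** Building on the work of Blum, Kiefer and Rosenblatt [3], Deheuvels [6] proposed to test the independence of $d\ge2$ continuous variables by means of their ranks. Given observations $X_1,\dots,X_n$ in $\mathbb R^d$, let $R_{ij}$ be the rank of $X_{ij}$ among $X_{1j},\dots,X_{nj}$. His tests are functionals of the empirical copula process $\mathbb C_n=\sqrt n\,(C_n-\Pi)$, where

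$$
C_n(u)=\frac1n\sum_{i=1}^n\prod_{j=1}^d\mathbf 1(R_{ij}\le nu_j),\qquad \Pi(u)=u_1\cdots u_d,\qquad u\in[0,1]^d .
$$

These tests were developed by Genest and Rémillard [11]. Their local power was determined by Genest, Quessy and Rémillard, first for $d=2$ [9] and then in general [10]. The main theorem of [10] is its Proposition 2.1, according to which a contiguous alternative adds a deterministic drift to the null limit of $\mathbb C_n$ identified by Gänssler and Stute [8].

The proof in [10] rests on three bodies of theory. It invokes Theorem 3.10.12 of van der Vaart and Wellner [16], which presupposes the multivariate Donsker theorem and transfers it to the alternative through a likelihood expansion and Le Cam's third lemma. It then passes to ranks through the weak convergence of the marginal quantile processes.

Later treatments, designed for general copulas, also start from a Donsker theorem. Segers [15] combines it with Kiefer's theorem on quantiles, and Bücher and Volgushev [5] with Hadamard differentiability of inversion and composition. Bücher, Segers and Volgushev [4, Section 4.3] extend the theory to triangular arrays and revisit the local power problem of [10]. The Donsker theorem itself is usually obtained by chaining [16] or from multiparameter fluctuation inequalities [2].

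The proof given here uses none of these results. It is based on two observations.

First, tightness can be checked under the alternative itself. Cut the cube into slabs of width $1/m$ perpendicular to each axis. Once random signs are attached to the observations, $d$ reflections compare the supremum of the empirical process within a slab with the signed number of points in that slab. The law of this number is the same for all copulas, because every slab has probability $1/m$. Thus nothing has to be transferred from the null hypothesis, and only one scale is involved.

Second, if $\Pi$ is expanded about the vector of order statistics, rather than about $u$, the linear term is already expressed through the margins of the ordinary empirical process. No limit theorem for quantiles is then required.

The individual devices are classical. For symmetrization, see [16, Section 2.3], and for Lévy's reflection argument with vector summands, see [12, Chapter 2]. Maximal inequalities for multi-indexed sums and their use in proving tightness go back to Wichura [17]; for the Lévy form, see Paranjape and Park [14]. Much finer oscillation bounds are given by Einmahl [7]. The contribution of this paper is the combination of these devices into a short and complete proof, and each of them is proved where it is used.

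The limit theorem is established in Section 2, under the hypotheses of [10]. The limiting distributions of the test statistics are deduced in Section 3, and the efficiency formulas in Section 4. The reflection estimate and an expansion for noncentral quadratic forms are proved in the Appendix.

**2. Weak limit of $\mathbb C_n$ under local alternatives.** Let $(C_\theta)$ be a family of copulas with $C_{\theta_0}=\Pi$, and let $\theta_n=\theta_0+\delta_n/\sqrt n$ with $\delta_n\to\delta\in\mathbb R$. Under $Q_n$, the observations $X_1,\dots,X_n$ are independent, with continuous margins $F_1,\dots,F_d$ and copula $C_{\theta_n}$. The hypotheses of [10] are as follows.

(i) Each $C_\theta$ has a density $c_\theta$, whose right derivative $\dot c$ in $\theta$ at $\theta_0$ is square integrable, and

$$
s_n=\sqrt n\,(\sqrt{c_{\theta_n}}-1)\longrightarrow\delta\dot c/2\qquad\text{in }L^2([0,1]^d).
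$$

(ii) The function $\dot C=\lim_{\theta\to\theta_0}\partial C_\theta/\partial\theta$ is given by $\dot C(u)=\int_{[0,u]}\dot c(x)\,dx$.

For $B\subset\{1,\dots,d\}$, let $u^B$ be obtained from $u$ by setting the coordinates outside $B$ equal to 1. Write $|u|=\max_j|u_j|$ and, for bounded $f$ on $[0,1]^d$,

$$
\|f\|=\sup_u|f(u)|,\qquad \omega(f,r)=\sup_{|u-v|\le r}|f(u)-f(v)|.
$$

The arrow $\rightsquigarrow$ denotes weak convergence for the norm $\|\cdot\|$. For the processes considered here, it implies convergence in law in the Skorohod space $\mathcal D([0,1]^d)$.

Apart from Slutsky's lemma and the continuous mapping theorem, two textbook facts are used.

*Central limit theorem.* Suppose that, for each $n$, the random vectors $\xi_{n1},\dots,\xi_{nn}$ in $\mathbb R^k$ are independent, identically distributed, centered and bounded by a fixed constant. If their covariance matrix tends to $\Sigma$, then $n^{-1/2}\sum_i\xi_{ni}$ converges in law to $\mathcal N(0,\Sigma)$.

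*Tightness criterion* [16, Section 1.5]. Processes $\mathbb Z_n$ with bounded paths on $[0,1]^d$ converge weakly to a continuous process if and only if their finite-dimensional distributions converge and, for every $\eta>0$,

$$
\lim_{r\to0}\limsup_{n\to\infty}\mathbf P\{\omega(\mathbb Z_n,r)>\eta\}=0. \tag{2.1}
$$

PROPOSITION 2.1. *Assume* (i) *and* (ii). *Under $Q_n$, one has $\mathbb C_n\rightsquigarrow\mathbb C+\delta\dot C$, where $\mathbb C$ is a continuous centered Gaussian process with covariance*

$$
\Lambda(u,u')=\Pi(u\wedge u')+(d-1)\Pi(u)\Pi(u')-\sum_{j=1}^d(u_j\wedge u_j')\prod_{k\ne j}u_ku_k'.
$$

PROOF. Let $H_n$ be the empirical distribution function of the vectors $U_i=(F_1(X_{i1}),\dots,F_d(X_{id}))$, which form a sample from $C_{\theta_n}$. Almost surely, they have no zero coordinates, no ties within a coordinate, and the same ranks as the $X_i$. Set

$$
\mathbb A_n=\sqrt n\,(H_n-C_{\theta_n}),\qquad D_n=\sqrt n\,(C_{\theta_n}-\Pi).
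$$

*The linear term.* By (i), $\sqrt n\,(c_{\theta_n}-1)=2s_n+s_n^2/\sqrt n$ tends to $\delta\dot c$ in $L^1$. Integrating over $[0,u]$ shows that $D_n$ converges uniformly to the continuous function $\delta\dot C$. In particular, $C_{\theta_n}\to\Pi$.

The central limit theorem now gives the finite-dimensional limits of $\mathbb A_n$. Proposition A.1 gives $\mathrm E\,\omega(\mathbb A_n,1/m)^4\le K_d(1/m+1/n)$, and hence (2.1). Therefore $\mathbb A_n\rightsquigarrow\mathbb A$, a continuous centered Gaussian process with the same covariance as

$$
Y(u)=\mathbf 1(V\le u)-\Pi(u),\qquad V\text{ uniform on }[0,1]^d.
$$

Define a bounded linear operator by

$$
\mathcal Tf(u)=f(u)-\sum_{j=1}^df(u^{\{j\}})\prod_{k\ne j}u_k,
$$

and put $\mathbb C=\mathcal T\mathbb A$. Then $\mathbb Z_n=\mathcal T\mathbb A_n+D_n\rightsquigarrow\mathbb C+\delta\dot C$. The limit is continuous, so $\mathbb Z_n$ satisfies (2.1).

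*The ranks.* Given $u$, let $v_j$ be the $\lfloor nu_j\rfloor$th smallest of $U_{1j},\dots,U_{nj}$, with $v_j=0$ if $nu_j<1$. Then

$$
C_n(u)=H_n(v),\qquad \mathbb A_n(v^{\{j\}})=\sqrt n\,\bigl(\lfloor nu_j\rfloor/n-v_j\bigr).
$$

Thus $\sqrt n\,(u_j-v_j)$ is within $1/\sqrt n$ of $\mathbb A_n(v^{\{j\}})$, and

$$
|u-v|\le r_n=(1+\|\mathbb A_n\|)/\sqrt n=O_P(n^{-1/2}).
$$

The first and second partial derivatives of $\Pi$ are bounded by 1. Expanding $\Pi$ about $v$ therefore gives

$$
\mathbb C_n(u)=\mathbb A_n(v)+D_n(v)-\sqrt n\,\{\Pi(u)-\Pi(v)\}=\mathbb Z_n(v)+e_n(u),
$$

where $|e_n(u)|\le d/\sqrt n+d^2\sqrt n\,r_n^2$. Consequently,

$$
\|\mathbb C_n-\mathbb Z_n\|\le\omega(\mathbb Z_n,r_n)+O_P(n^{-1/2}),
$$

which tends to 0 in probability by (2.1). Hence $\mathbb C_n\rightsquigarrow\mathbb C+\delta\dot C$.

*The covariance.* The process $\mathbb C$ has the covariance of $\mathcal TY=Y-\sum_jY_j$, where

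$$
Y_j(u)=\{\mathbf 1(V_j\le u_j)-u_j\}\prod_{k\ne j}u_k=\mathrm E\{Y(u)\mid V_j\}.
$$

The $Y_j$ are centered and independent, and $\mathrm E\{Y(u)Y_j(u')\}=\mathrm E\{Y_j(u)Y_j(u')\}$. The covariance is thus

$$
\Pi(u\wedge u')-\Pi(u)\Pi(u')-\sum_{j=1}^d(u_j\wedge u_j'-u_ju_j')\prod_{k\ne j}u_ku_k'=\Lambda(u,u').\qquad\square
$$

From now on, $A$ ranges over the $2^d-d-1$ subsets of $\{1,\dots,d\}$ with $|A|>1$. The Möbius components of $\mathbb C_n$ are the processes $\mathbb G_{A,n}=\mathcal M_A\mathbb C_n$, where

$$
\mathcal M_Af(u)=\sum_{B\subset A}(-1)^{|A\setminus B|}f(u^B)\prod_{j\in A\setminus B}u_j.
$$

Put $\mathbb G_A=\mathcal M_A\mathbb C$ and $\mu_A=\mathcal M_A\dot C$. The following is Corollary 2.2 of [10].

COROLLARY 2.2. *Assume* (i) *and* (ii). *Under $Q_n$, one has $\mathbb G_{A,n}\rightsquigarrow\mathbb G_A+\delta\mu_A$, jointly in $A$. The $\mathbb G_A$ are independent continuous centered Gaussian processes, with covariances $\prod_{j\in A}(u_j\wedge u_j'-u_ju_j')$.*

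PROOF. Joint convergence holds because the $\mathcal M_A$ are bounded and linear. On a product $f(u)=\prod_jf_j(u_j)$, one has

$$
\mathcal M_Af(u)=\prod_{j\in A}\{f_j(u_j)-u_jf_j(1)\}\prod_{j\notin A}f_j(1).
$$

As $|A|>1$, this vanishes for $f=\Pi$ and for each $f=Y_j$. The family $(\mathbb G_A)$ therefore has the same covariances as the family

$$
\mathcal M_A\mathcal TY(u)=\prod_{j\in A}\{\mathbf 1(V_j\le u_j)-u_j\}. \tag{2.2}
$$

These products have the stated covariances and are uncorrelated for distinct sets $A$. $\square$

**3. Limit laws of the Cramér–von Mises statistics.** The statistics of [10] use the recentered process $\tilde{\mathbb C}_n(u)=\sqrt n\,\{C_n(u)-\prod_j(\lfloor nu_j\rfloor/n)\}$. They are

$$
B_n=\int\tilde{\mathbb C}_n^2\,du,\qquad B_{A,n}=\int(\mathcal M_A\tilde{\mathbb C}_n)^2\,du,
$$

the integrals being over $[0,1]^d$. Since $\|\tilde{\mathbb C}_n-\mathbb C_n\|\le d/\sqrt n$, recentering changes none of the limits. In particular, $B_n$ converges in law to $\int(\mathbb C+\delta\dot C)^2\,du$.

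For a vector $\gamma=(\gamma_j)_{j\in A}$ of positive integers, set

$$
\lambda_\gamma=\prod_{j\in A}(\pi\gamma_j)^{-2},\qquad f_\gamma(u)=\prod_{j\in A}\sqrt2\sin(\pi\gamma_ju_j),\qquad I_{\gamma,A}=\lambda_\gamma^{-1/2}\int\mu_Af_\gamma\,du.
$$

The next result contains Proposition 4.1 of [10].

PROPOSITION 3.1. *Assume* (i) *and* (ii). *Under $Q_n$, the $B_{A,n}$ converge jointly in law to*

$$
\mathbb B_A=\sum_{\gamma\in\mathbb N^A}\lambda_\gamma(Z_{\gamma,A}+\delta I_{\gamma,A})^2,
$$

*where all the $Z_{\gamma,A}$ are independent $\mathcal N(0,1)$ variables. Moreover, $\sum_\gamma\lambda_\gamma I_{\gamma,A}^2=\int\mu_A^2\,du<\infty$.*

PROOF. By Corollary 2.2, the joint limits are the variables $\int(\mathbb G_A+\delta\mu_A)^2\,du$. Put $Z_{\gamma,A}=\lambda_\gamma^{-1/2}\int\mathbb G_Af_\gamma\,du$. These variables are centered and jointly Gaussian. By (2.2) and the identity

$$
\int_0^1\{\mathbf 1(x\le t)-t\}\sin(\pi kt)\,dt=\frac{\cos(\pi kx)}{\pi k},
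$$

they have the covariances of the products $\prod_{j\in A}\sqrt2\cos(\pi\gamma_jV_j)$, which are orthonormal. Both assertions now follow from Parseval's identity for the basis $(f_\gamma)$ of $L^2([0,1]^A)$. $\square$

**4. Local efficiency results.** Assume (i) and (ii) for all $\delta$ in a neighborhood of 0, possibly one-sided. Given nonnegative weights $a_A$, not all zero, consider the statistic $S_n=\sum_Aa_AB_{A,n}$. This class includes each $B_{A,n}$ and the two linear rules of [10],

$$
L_n=\sum_AB_{A,n},\qquad W_n=\sum_A\pi^{2|A|}B_{A,n}.
$$

By Proposition 3.1, $S_n$ converges in law to $S^{(\delta)}=\sum_Aa_A\mathbb B_A$, which has no atoms. For $\alpha\in(0,1)$, choose $q_S(\alpha)$ so that $\mathbf P\{S^{(0)}>q_S(\alpha)\}=\alpha$. The local power is then

$$
\beta_S(\alpha,\delta)=\lim_{n\to\infty}Q_n\{S_n>q_S(\alpha)\}=\mathbf P\{S^{(\delta)}>q_S(\alpha)\}.
$$

When $S_n=B_{A,n}$, the subscript $A$ is used in place of $S$.

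The dependogram test rejects when $M_n=\max_AB_{A,n}/q_A(\alpha')$ exceeds 1, where $(1-\alpha')^{2^d-d-1}=1-\alpha$. Let $\beta_M$ be its local power. In [9, 10], the relative efficiency of two tests is the ratio of their curvatures

$$
\ell(\alpha)=\lim_{\delta\to0}\{\beta(\alpha,\delta)-\alpha\}/\delta^2 .
$$

PROPOSITION 4.1. *For $w>0$, let $h_{w,S}$ be the continuous density of $S^{(0)}+w\chi_2^2$, with independent summands. Then*

$$
\ell_S(\alpha)=\sum_{A:\,a_A>0}\ \sum_{\gamma\in\mathbb N^A}a_A\lambda_\gamma I_{\gamma,A}^2\,h_{a_A\lambda_\gamma,S}\{q_S(\alpha)\} \tag{4.1}
$$

*and*

$$
\ell_M(\alpha)=\frac{1-\alpha}{1-\alpha'}\sum_A\ell_A(\alpha'). \tag{4.2}
$$

PROOF. For (4.1), apply Proposition A.2 with weights $a_A\lambda_\gamma$ and shifts $I_{\gamma,A}$. Its hypotheses hold by Proposition 3.1 and the equality $\sum_\gamma\lambda_\gamma=6^{-|A|}$. Next, the independence of the $\mathbb B_A$ gives

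$$
1-\beta_M(\alpha,\delta)=\prod_A\{1-\alpha'-\delta^2\ell_A(\alpha')+o(\delta^2)\}.
$$

Expanding the product yields (4.2). $\square$

Two remarks conclude the discussion.

(a) Formulas (4.1) and (4.2) cover all four parts of Proposition 6.1 of [10]. In part (iii) there, the density is printed as $h_{\lambda_\gamma,W}$. Its first index should be $\pi^{2|A|}\lambda_\gamma$, as the proof in [10] also shows.

(b) Conditions (i) and (ii) served only to show that $\sqrt n\,(C_{\theta_n}-\Pi)$ converges uniformly. The proof therefore applies to every sequence of copulas with this property, a setting already treated in [4]. An example is the mixture $(1-\delta/\sqrt n)\Pi(u)+(\delta/\sqrt n)\min_ju_j$ with $\delta>0$, which is not contiguous to independence.

## APPENDIX: AUXILIARY RESULTS

The first result supplies the tightness used in Section 2. All suprema in it can be restricted to rational points, so they are measurable.

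PROPOSITION A.1. *Let $H_n$ be the empirical distribution function of a random sample $U_1,\dots,U_n$ from any $d$-variate copula $C$, and let $\mathbb A_n=\sqrt n\,(H_n-C)$. There is a constant $K_d$, depending only on $d$, such that for all integers $m,n\ge1$,*

$$
\mathrm E\,\omega(\mathbb A_n,1/m)^4\le K_d\,(1/m+1/n).
$$

PROOF. Consider the $dm$ slabs $\{x:(k-1)/m<x_j\le k/m\}$, where $1\le j\le d$ and $1\le k\le m$. Each has probability $1/m$. For such a slab $J$, put $g_i(u)=\mathbf 1(U_i\le u,\ U_i\in J)$ and

$$
\mathbb A_J=\frac1{\sqrt n}\sum_{i=1}^n(g_i-\mathrm Eg_i),\qquad \mathbb S=\frac1{\sqrt n}\sum_{i=1}^n\varepsilon_ig_i,
$$

where the $\varepsilon_i$ are independent fair signs, independent of the sample.

*Symmetrization.* Let $(g_i')$ be a copy of $(g_i)$, independent of everything else. Jensen's inequality, the symmetry of $g_i-g_i'$ and Minkowski's inequality give

$$
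\mathrm E\|\mathbb A_J\|^4\le\mathrm E\Bigl\|\frac1{\sqrt n}\sum_i(g_i-g_i')\Bigr\|^4=\mathrm E\Bigl\|\frac1{\sqrt n}\sum_i\varepsilon_i(g_i-g_i')\Bigr\|^4\le16\,\mathrm E\|\mathbb S\|^4 .
$$

*Reflection.* For $0\le l\le d$, define the seminorm $\|f\|_l=\sup|f(u_1,\dots,u_l,1,\dots,1)|$. Condition on the sample, fix $l\ge1$, and relabel the observations in increasing order of their $l$th coordinate. Let $\mathbb S_p$ be the sum of the first $p$ terms of $\mathbb S$. The constraint $U_{il}\le u_l$ selects an initial segment of indices, so

$$
\|\mathbb S\|_l\le\max_p\|\mathbb S_p\|_{l-1}.
$$

Given $t>0$, let $\tau$ be the first $p$ with $\|\mathbb S_p\|_{l-1}>t$, and let $\tau=n$ if there is none. Reversing the signs after $\tau$ leaves $\tau$ unchanged, so it is an involution of $\{-1,1\}^n$. Hence $\mathbb S^*=2\mathbb S_\tau-\mathbb S$ has the same law as $\mathbb S$. If $\|\mathbb S\|_l>t$, then $\|\mathbb S+\mathbb S^*\|_{l-1}>2t$, so one of $\|\mathbb S\|_{l-1}$ and $\|\mathbb S^*\|_{l-1}$ exceeds $t$. Thus

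$$
\mathbf P(\|\mathbb S\|_l>t)\le2\,\mathbf P(\|\mathbb S\|_{l-1}>t),
$$

conditionally and therefore also unconditionally. Apply this for $l=d,\dots,1$ and integrate against $4t^3\,dt$ to obtain

$$
\mathrm E\|\mathbb S\|^4\le\frac{2^d}{n^2}\,\mathrm E\Bigl\{\sum_{i=1}^n\varepsilon_i\mathbf 1(U_i\in J)\Bigr\}^4=\frac{2^d}{n^2}\Bigl\{\frac nm+\frac{3n(n-1)}{m^2}\Bigr\}.
$$

*Summation.* Almost surely, $\mathbb A_n$ is the sum of the $\mathbb A_J$ over the $m$ slabs in any one direction. Moving the corresponding coordinate of $u$ by at most $1/m$ changes at most two terms of this sum, each by at most $2\|\mathbb A_J\|$. Moving the coordinates in turn gives $\omega(\mathbb A_n,1/m)\le4d\max_J\|\mathbb A_J\|$. Therefore

$$
\mathrm E\,\omega(\mathbb A_n,1/m)^4\le(4d)^4\sum_J\mathrm E\|\mathbb A_J\|^4\le(4d)^4\,d\,2^{d+4}\Bigl(\frac1n+\frac3m\Bigr).\qquad\square
$$

The second result is Proposition A.2 of [10], with the square restored in its summability condition. It is proved there by Fourier inversion. Expansions of this kind go back to Beran [1] and Neuhaus [13]. The proof below uses the classical Poisson mixture form of the noncentral chi-square law.

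PROPOSITION A.2. *Let $w_k>0$ and $\mu_k\in\mathbb R$, $k\ge1$, satisfy $\sum_kw_k(1+\mu_k^2)<\infty$. Put $X_\delta=\sum_kw_k(Z_k+\delta\mu_k)^2$, where the $Z_k$ are independent $\mathcal N(0,1)$ variables. Let $h_k$ be the continuous density of $X_0+w_k\chi_2^2$, with independent summands. Then, for every $x$,*

$$
\lim_{\delta\to0}\frac{\mathbf P(X_\delta>x)-\mathbf P(X_0>x)}{\delta^2}=\sum_{k=1}^\infty w_k\mu_k^2h_k(x).
$$

PROOF. For $t\ge0$ and real $a$,

$$
\mathrm Ee^{-t(Z_k+a)^2}=(1+2t)^{-1/2}\exp\Bigl\{\frac{a^2}2\Bigl(\frac1{1+2t}-1\Bigr)\Bigr\}.
$$

Hence $X_\delta$ has the law of a sum $X_0+\sum_k\Delta_k$ of independent terms, in which $\Delta_k$ is the sum of $N_k$ independent copies of $w_k\chi_2^2$ and $N_k$ is Poisson with mean $\delta^2\mu_k^2/2$. Splitting according to the term at which the level $x$ is crossed gives $\mathbf P(X_\delta>x)-\mathbf P(X_0>x)=\sum_kp_k$, where

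$$
p_k=\mathbf P\Bigl(X_0+\sum_{j<k}\Delta_j\le x<X_0+\sum_{j\le k}\Delta_j\Bigr).
$$

Fix $k$. The event defining $p_k$ requires $N_k\ge1$, while $N_1+\dots+N_k\ge2$ has probability $O(\delta^4)$. Thus

$$
\frac{p_k}{\delta^2}\longrightarrow\frac{\mu_k^2}2\,\mathbf P(X_0\le x<X_0+w_k\chi_2^2)=w_k\mu_k^2h_k(x).
$$

The equality follows by conditioning on $X_0$, since on $[0,\infty)$ the survival function of the exponential variable $w_k\chi_2^2$ is $2w_k$ times its density.

In polar coordinates, $w_1Z_1^2+w_2Z_2^2$ is a mixture of exponential variables with means at least $2(w_1\wedge w_2)$. Its density, and hence that of $X_0$, is therefore bounded by a constant $b$. Conditioning on the $\Delta_j$ gives $p_k\le b\,\mathrm E\Delta_k=b\,\delta^2w_k\mu_k^2$. Dominated convergence completes the proof. $\square$
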